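\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{algpseudocode}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diamcost}{cost_{diam}}
\DeclareMathOperator{\avgcost}{cost_{avg}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\title{A Tight Analysis of Average Linkage Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

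\begin{document}
\maketitle

\begin{abstract}
The average linkage algorithm builds a hierarchical clustering by repeatedly merging the two clusters with the smallest mean distance.
We determine, up to constant factors, how its $k$-clustering compares with $\opt_k$, the smallest possible maximum diameter of a $k$-clustering.
In every metric space, the mean distance inside each computed cluster is $O(k)\cdot\opt_k$ and its diameter is $O(k^2)\cdot\opt_k$.
Both bounds are tight.
The best previous upper bounds were $O(k^{1.59})$ and $O(k^{2.59})$, and no superlinear lower bound was known.
In particular, for the diameter, average linkage is polynomially worse than both single and complete linkage.
If the doubling dimension $d$ is constant, the two factors drop to $\Theta(1)$ and $\Theta(k)$.
For Euclidean inputs, the hidden constant is only singly exponential in $d$.
Furthermore, we show that the equally weighted variant of the algorithm, known as McQuitty linkage, is a constant factor approximation for the diameter $k$-clustering problem in every doubling metric.

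\vspace{1ex}\noindent\emph{Keywords:} agglomerative clustering, average linkage, doubling metrics, approximation guarantees
\end{abstract}

\section{Introduction}
A hierarchical clustering of a data set consists of one partition into $k$ clusters for every $k$, where each partition refines the coarser ones.
In practice, such hierarchies are mostly computed by agglomerative algorithms.
These start with singletons and keep merging the closest pair of clusters.
They differ in their \emph{linkage}, that is, in the meaning of ``closest''.
Single linkage uses the smallest distance between points of the two clusters, complete linkage uses the largest, and average linkage uses the mean.

Average linkage goes back to Sokal and Michener~\cite{sokal}.
Under the name UPGMA it is a standard tool in phylogenetics, and it is a common first choice in data analysis.
It is usually regarded as a compromise between the other two linkages.
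It is also hard to analyze, because the distance between two clusters depends on how their mass is distributed, and a merge gives no control over individual points.

We ask how compact the clusters of average linkage are.
As is customary, the benchmark is the cost $\opt_k$ of an optimal solution to the \emph{diameter $k$-clustering problem}, which asks for $k$ clusters whose largest diameter is as small as possible.
We measure the computed clusters in two ways: by the mean distance between their points and by their diameter.

\subsection{Related work}
Dasgupta and Long~\cite{long} gave a hierarchical clustering algorithm that is a constant factor approximation for all $k$ simultaneously.
They also proved a lower bound of $\Omega(\log k)$ for complete and average linkage, and of $\Omega(k)$ for single linkage.

The first guarantee for complete linkage is due to Ackermann, Bl\"omer, Kuntze, and Sohler~\cite{abks}.
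They proved a factor of $O(\log k)$ for normed spaces of constant dimension $d$, and they asked about more general distance measures.
Gro{\ss}wendt and R\"oglin~\cite{gr} improved the factor to $O(1)$.
In both bounds, the hidden constant is doubly exponential in $d$.
For general metrics, Arutyunova, Gro{\ss}wendt, R\"oglin, Schmidt, and Wargalla~\cite{agrsw} showed that the factor of single linkage is $\Theta(k)$ and that the factor of complete linkage is $\Omega(k)$ and $O(k^{1.59})$.
Dasgupta and Laber~\cite{dl} lowered the last bound to $O(k^{1.30})$.

Less is known about average linkage.
Dasgupta and Laber~\cite{dl} bounded the mean distance inside its clusters by $k^{\log_23}\cdot\opt_k$, where $\log_23\approx1.59$.
Laber and Batista~\cite{lb} bounded the diameter by $O(\min(k,\log n)\cdot k^{\log_23})\cdot\opt_k$ for $n$ input points, and they gave a lower bound of $\Omega(k)\cdot\opt_k$.
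Both upper bounds remain true if $\opt_k$ is replaced by the smallest possible average diameter of a $k$-clustering.
We are not aware of better guarantees in constant dimension.
A separate line of research evaluates average linkage by objectives that assign one value to the whole hierarchy~\cite{ckmm,mw}.
These results do not bound the size of individual clusters.

\subsection{Our contribution}
We determine the worst-case ratio to $\opt_k$ as a function of $k$ in all four of the following cases.

\begin{center}
\begin{tabular}{lcc}
average linkage & mean distance & diameter\\\hline
general metrics & $\Theta(k)$ & $\Theta(k^2)$\\
constant doubling dimension & $\Theta(1)$ & $\Theta(k)$
\end{tabular}
\end{center}

All upper bounds rest on Theorem~\ref{sum_result}.
It says that, in any metric space, the mean distance inside a cluster of the computed $k$-clustering is at most an absolute constant times the \emph{sum} of the diameters of any other $k$-clustering.
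Hence our bounds for general metrics also hold for the average diameter benchmark of~\cite{dl,lb}.
Like the analyses in~\cite{agrsw,dl}, the proof combines optimal clusters into larger and larger groups.
The exponent $\log_23$ arises there because the diameter can triple when two groups are joined.
We replace the diameter by a quadratic energy, and we show that the energy is almost subadditive for groups that are linked by many merge steps.

For doubling dimension $d$, the factor for the mean distance depends on $d$ only.
It is doubly exponential in general, and it is $2^{O(d^2\log d)}$ for the $\ell_1$- and the $\ell_2$-norm.
For McQuitty linkage, which gives equal weight to the two merged clusters, even the diameter is within a constant factor of optimal.
The method also extends the guarantee for complete linkage from normed spaces to all doubling metrics, which addresses the question of~\cite{abks}.

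Our lower bounds for general metrics come from an instance in which the clusters spread around a cycle like a random walk.
They show that average linkage does not lie between single and complete linkage in the worst case.

Our bounds are tight in $k$, but we have not optimized the constants, and we do not determine the exact dependence on $d$.

\section{Preliminaries and problem definitions}
Throughout, $(X,\dist)$ is a metric space with $n$ points.
A $k$-clustering is a partition of $X$ into $k$ non-empty sets.
For $C\subseteq X$, let $\diam(C)$ be the largest and $\avg(C)$ the mean distance between two distinct points of $C$.
Both are $0$ if $|C|=1$.
For a clustering $\C$, we set $\diamcost(\C):=\max_{C\in\C}\diam(C)$ and $\avgcost(\C):=\max_{C\in\C}\avg(C)$.

\begin{problem}[diameter $k$-clustering]\label{diam_prob}
Given $X$ and $k\leq n$, find a $k$-clustering $\C$ that minimizes $\diamcost(\C)$.
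\end{problem}

The optimal value is denoted by $\opt_k$.
For probability measures $\mu,\nu$ on $X$, let
\[D(\mu,\nu):=\sum_{x,y\in X}\mu(x)\nu(y)\dist(x,y).\]
This function is symmetric and bilinear, and it satisfies the triangle inequality.
Note that $D(\mu,\mu)$ is usually positive.
We identify a point with the measure concentrated on it.

The algorithm is stated in Table~\ref{algo}.
It stores a probability measure $\mu_C$ on each cluster $C$, and we write $C$ for $\mu_C$ in the arguments of $D$.
\emph{Average linkage} uses $w=|B|/|A\cup B|$, so that $\mu_C$ is uniform on $C$.
\emph{McQuitty linkage} (WPGMA) uses $w=1/2$.
Ties are broken arbitrarily.
Statements that name neither variant apply to both.

\begin{table}[t]
\centering
\begin{minipage}{.7\textwidth}
\footnotesize
\hrule\smallskip
\textsc{AgglomerativeAverage}$(X)$:
\smallskip\hrule
\begin{algorithmic}[1]
\State let $\C_n$ consist of all singletons
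\For{$i=n-1,\ldots,1$}
\State choose distinct $A,B\in\C_{i+1}$ with minimal $D(A,B)$
\State $h_i:=D(A,B)$ and $\mu_{A\cup B}:=(1-w)\mu_A+w\mu_B$
\State obtain $\C_i$ from $\C_{i+1}$ by replacing $A$ and $B$ with $A\cup B$
\EndFor
\end{algorithmic}
\hrule
\end{minipage}
\caption{Average linkage and McQuitty linkage.}
\label{algo}
\end{table}

We call $h_i$ the \emph{height} of the merge step that creates $\C_i$, and we set $h_n:=0$.

\begin{observation}\label{obs}
\begin{enumerate}
\item[(a)] If $B\in\C_i$ and $j\geq i$, then $\mu_B$ is a convex combination of the measures of the clusters of $\C_j$ contained in $B$.
\item[(b)] We have $h_n\leq h_{n-1}\leq\dots\leq h_1$.
\item[(c)] Every $C\in\C_k$ satisfies $D(C,C)\leq h_k$, and thus contains a point $z$ with $D(C,z)\leq h_k$.
For average linkage, $\avgcost(\C_k)\leq h_k$.
\item[(d)] If $Y$ is a union of clusters of $\C_j$, then the merge steps inside $Y$ up to the creation of $\C_j$ form the beginning of a run of the algorithm on input $Y$.
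\end{enumerate}
\end{observation}
\begin{proof}
Parts (a) and (d) are immediate, and (b) follows from (a) by bilinearity.
For (c), note that $D(A\cup B,A\cup B)$ is a convex combination of $D(A,A)$, $D(B,B)$, and $D(A,B)$.
For average linkage, $\avg(A\cup B)$ is likewise a convex combination of $\avg(A)$, $\avg(B)$, and $D(A,B)$.
\end{proof}

By $\C(t)$ we denote the clustering obtained after all merge steps of height at most $t$.
Distinct clusters $A,B\in\C(t)$ satisfy $D(A,B)>t$.

\begin{definition}
The space $X$ has \emph{doubling dimension} at most $d$, where $d\geq1$, if every subset of diameter $\Delta$ can be covered by at most $2^d$ sets of diameter at most $\Delta/2$.
It has \emph{negative type} if there is a map $\Phi$ into a Euclidean space with $\dist(x,y)=\|\Phi(x)-\Phi(y)\|^2$ for all $x,y\in X$.
\end{definition}

Subsets of $\R^d$ with any norm have doubling dimension $O(d)$.
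Metrics based on an $\ell_p$-norm with $1\leq p\leq2$ have negative type~\cite{schoenberg}.
By iterating the definition, for $0<s\leq\Delta$ a set of diameter at most $\Delta$ can be covered by at most
\begin{equation}\label{cover_eq}
(2\Delta/s)^d
\end{equation}
sets of diameter at most $s$.

\section{Analysis}
We first bound the height $h_k$, in Section~\ref{general_sec} for general metrics and in Section~\ref{doubling_sec} for doubling metrics.
By Observation~\ref{obs}(c), this bounds the mean distances.
In Section~\ref{diam_sec}, we pass from heights to diameters.

\subsection{General metrics}\label{general_sec}
The following theorem is our main result.

\begin{theorem}\label{sum_result}
There is an absolute constant $c$ such that for every finite metric space $X$, every $k\leq n$, and every $k$-clustering $P_1,\ldots,P_k$ of $X$,
\[h_k\leq c\cdot\sum_{i=1}^k\diam(P_i).\]
In particular, average linkage satisfies $\avgcost(\C_k)\leq ck\cdot\opt_k$.
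\end{theorem}

We may assume $k<n$.
In this section, we only consider the merge steps up to the creation of $\C_{k+1}$.
It suffices to find a set of small diameter that contains two clusters of $\C_{k+1}$.
This set will be a union of some of the $P_i$.
We call such a union $G$ a \emph{group}.
Its \emph{size} $\varphi(G)$ is the number of sets $P_i$ it contains, and $S(G)$ is the sum of their diameters.

\begin{definition}
The \emph{energy} $\Psi(G)$ of a non-empty set $G\subseteq X$ is the maximum of $D(\mu,\mu)$ over all probability measures $\mu$ on $G$.
\end{definition}

This is a classical quantity in distance geometry (see~\cite{alexander}).
The uniform measure on a farthest pair shows that
\begin{equation}\label{energy_eq}
\tfrac12\diam(G)\leq\Psi(G)\leq\diam(G).
\end{equation}

We prove Theorem~\ref{sum_result} in two steps.
First, we show that a group with many merge steps to other groups can be joined with some of them at almost no increase in total energy.
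Second, we show by counting that such a group exists as long as no group contains two clusters of $\C_{k+1}$.

\subsubsection{Joining groups}
Fix a partition $\G$ of $X$ into groups.
A cluster is \emph{pure} if it is contained in a single group.

\begin{definition}
A \emph{bridge} between two distinct groups $G,H\in\G$ is a merge step of a cluster $A\subseteq G$ and a cluster $B\subseteq H$.
We call $A$ and $B$ its \emph{sides}.
The bridge is \emph{short} if its height is at most $\min(\diam(G),\diam(H))$, and \emph{long} otherwise.
\end{definition}

\begin{observation}\label{side_obs}
If $A$ and $A'$ are sides of two different bridges of height at least $\tau$, then $D(A,A')\geq\tau$.
\end{observation}
\begin{proof}
Let $A$ belong to the earlier bridge.
After that step, no point of $A$ lies in a pure cluster.
Hence $A'$ is disjoint from $A$.
Just before that step, $A$ has distance at least $\tau$ from all other clusters.
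The claim follows from Observation~\ref{obs}(a).
\end{proof}

So bridges of height about $\tau$ have two effects.
They allow a gap of width about $\tau$ between the groups, but they also force each group to contain a measure of energy about $\tau$ at the gap.
The next lemma shows that these effects cancel.

\begin{lemma}\label{join_lem}
Consider any $m\geq1$ short bridges between a group $G$ and other groups.
Then there are distinct groups $H_1,\ldots,H_r$ with $r\geq1$, each linked to $G$ by one of these bridges, such that
\[\Psi(G\cup H_1\cup\dots\cup H_r)\leq\left(1+\frac{15}{\sqrt m}\right)\Psi(G)+\sum_{i=1}^r\Psi(H_i).\]
\end{lemma}
\begin{proof}
Let $\Delta:=\diam(G)$ and $q:=\lceil\sqrt m\,\rceil\leq2\sqrt m$.
The heights of the bridges lie in $[0,\Delta]$.
Hence there is an interval $[\tau,\tau']\subseteq[0,\Delta]$ with $\tau'=\tau+\Delta/q$ that contains the heights of at least $m/q$ bridges.
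We discard all other bridges.
If the remaining ones lead to at least eight different groups, we let $r:=8$ and choose any eight of them.
Otherwise, we let $r:=1$ and choose a group $H_1$ with $m_1\geq m/(7q)$ remaining bridges.

For each $i$, consider the remaining bridges between $G$ and $H_i$.
Let $\alpha_i$ be the average of the measures of their sides in $G$, and let $\beta_i$ be the average of the measures of their sides in $H_i$.
Averaging the triangle inequality over these bridges gives
\begin{equation}\label{route_eq}
D(\sigma,\sigma')\leq D(\sigma,\beta_i)+\tau'+D(\alpha_i,\sigma')
\end{equation}
for all probability measures $\sigma,\sigma'$.

Now let $\mu=\lambda_0\mu_0+\dots+\lambda_r\mu_r$ be an arbitrary probability measure on the union.
Here, $\mu_0$ is a probability measure on $G$ and $\mu_i$ is one on $H_i$.
For distinct $i,j\geq1$, Inequality~(\ref{route_eq}) yields
\begin{align*}
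D(\mu_i,\mu_0)&\leq\bigl(D(\mu_i,\beta_i)+\tau'\bigr)+D(\alpha_i,\mu_0),\\
D(\mu_i,\mu_j)&\leq\bigl(D(\mu_i,\beta_i)+\tau'\bigr)+D(\alpha_i,\alpha_j)+\bigl(D(\mu_j,\beta_j)+\tau'\bigr).
\end{align*}
We compare $\mu$ with the probability measure $\nu:=\lambda_0\mu_0+\sum_{i\geq1}\lambda_i\alpha_i$ on $G$.
Expanding $D(\mu,\mu)$ and $D(\nu,\nu)$, we obtain
\begin{equation}\label{split_eq}
D(\mu,\mu)\leq D(\nu,\nu)+\sum_{i=1}^rE_i\leq\Psi(G)+\sum_{i=1}^rE_i,
\end{equation}
where
\begin{equation}\label{E1_eq}
E_i:=\lambda_i^2D(\mu_i,\mu_i)+2\lambda_i(1-\lambda_i)\bigl(D(\mu_i,\beta_i)+\tau'\bigr)-\lambda_i^2D(\alpha_i,\alpha_i).
\end{equation}
Since $\lambda_i\mu_i+(1-\lambda_i)\beta_i$ is a probability measure on $H_i$, completing the square gives
\begin{equation}\label{E2_eq}
E_i\leq\Psi(H_i)+2\lambda_i(1-\lambda_i)\tau'-\lambda_i^2D(\alpha_i,\alpha_i)-(1-\lambda_i)^2D(\beta_i,\beta_i).
\end{equation}

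\emph{Case $r=1$.}
By Observation~\ref{side_obs}, both $D(\alpha_1,\alpha_1)$ and $D(\beta_1,\beta_1)$ are at least $(1-1/m_1)\tau$.
Using $\lambda_1^2+(1-\lambda_1)^2\geq2\lambda_1(1-\lambda_1)$ in (\ref{E2_eq}), and then (\ref{energy_eq}), we get
\[E_1-\Psi(H_1)\leq2\lambda_1(1-\lambda_1)\left(\tau'-\tau+\frac{\tau}{m_1}\right)\leq\frac\Delta2\left(\frac1q+\frac{7q}{m}\right)\leq\frac{15}{\sqrt m}\Psi(G).\]

\emph{Case $r=8$.}
From (\ref{E2_eq}) we get $E_i\leq\Psi(H_i)+2\lambda_i\tau'$.
From (\ref{E1_eq}) we get $E_i\leq2\lambda_i\diam(H_i)+2\lambda_i\tau'\leq4\lambda_i\Psi(H_i)+2\lambda_i\tau'$.
Together,
\[E_i\leq\Psi(H_i)-\max(0,1-4\lambda_i)\cdot\Psi(H_i)+2\lambda_i\tau'.\]
Since the bridges are short, $\Psi(H_i)\geq\tau/2$.
Moreover, $\sum_{i=1}^8\max(0,1-4\lambda_i)\geq8-4=4$.
It follows that
\[\sum_{i=1}^8\bigl(E_i-\Psi(H_i)\bigr)\leq-2\tau+2\tau'=\frac{2\Delta}{q}\leq\frac{4}{\sqrt m}\Psi(G).\]
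In both cases, the lemma follows from (\ref{split_eq}).
\end{proof}

\subsubsection{Counting bridges}
\begin{lemma}\label{count_lem}
Assume that no group of $\G$ contains two clusters of $\C_{k+1}$.
Then some $G\in\G$ has at least $\varphi(G)$ short bridges to groups of size at least $\varphi(G)$.
\end{lemma}
\begin{proof}
If a cluster of $\C_{k+1}$ is not pure, then the first impure cluster created inside it was created by a bridge.
Hence the number of pure clusters of $\C_{k+1}$ plus the number of bridges is at least $k+1$.

We charge each pure cluster of $\C_{k+1}$ to its group.
We charge each long bridge to one of its two groups whose diameter is smaller than the height of the bridge.
Suppose that a long bridge is charged to $G$.
Then, just before this step, its side is the only cluster contained in $G$, since otherwise a cheaper merge would be available.
Afterwards, $G$ contains no cluster at all.
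Thus, $G$ has no later bridge and contains no cluster of $\C_{k+1}$.
Together with the assumption, this shows that each group is charged at most once.

Therefore, the number of short bridges is at least
\[k+1-|\G|>\sum_{G\in\G}(\varphi(G)-1).\]
Assign each short bridge to the smaller of its two groups, breaking ties arbitrarily.
Then some group $G$ receives at least $\varphi(G)$ bridges.
\end{proof}

\subsubsection{Proof of Theorem~\ref{sum_result}}
For an integer $\varphi\geq1$, let
\[\gamma(\varphi):=\prod_{0\leq i<\lfloor\log_2\varphi\rfloor}\left(1+15\cdot2^{-i/2}\right).\]
The function $\gamma$ is non-decreasing and has a finite limit $\gamma_\infty$.
It satisfies $\gamma(1)=1$ and $\gamma(2\varphi)\geq(1+15/\sqrt\varphi)\,\gamma(\varphi)$.
We call a group $G$ \emph{good} if $\Psi(G)\leq\gamma(\varphi(G))\cdot S(G)$.
By (\ref{energy_eq}), every $P_i$ is good.
Let $\G$ be a partition of $X$ into the smallest possible number of good groups.

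Assume that no group of $\G$ contains two clusters of $\C_{k+1}$.
We apply Lemma~\ref{join_lem} to the group $G$ and to $m=\varphi(G)$ of the bridges given by Lemma~\ref{count_lem}.
The group $G':=G\cup H_1\cup\dots\cup H_r$ has size at least $2\varphi(G)$.
Hence
\[\Psi(G')\leq\gamma(2\varphi(G))\,S(G)+\sum_{i=1}^r\gamma(\varphi(H_i))\,S(H_i)\leq\gamma(\varphi(G'))\,S(G').\]
So $G'$ is good, which contradicts the choice of $\G$.

Thus, some good group $G$ contains two clusters $A,B\in\C_{k+1}$, and
\[h_k\leq D(A,B)\leq\diam(G)\leq2\Psi(G)\leq2\gamma_\infty\sum_{i=1}^k\diam(P_i).\]
This proves the theorem with $c:=2\gamma_\infty$.\qed

\subsection{Doubling metrics}\label{doubling_sec}
In spaces of bounded dimension, the dependence on $k$ disappears.

\begin{theorem}\label{doubling_result}
Let $X$ have doubling dimension at most $d$.
Then $h_k\leq c_d\cdot\opt_k$ for all $k\leq n$, where $c_d=2^{(2d)^{O(d)}}$.
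If $X$ also has negative type, this holds with $c_d=2^{O(d^2\log(2d))}$.
In particular, average linkage satisfies $\avgcost(\C_k)\leq c_d\cdot\opt_k$.
\end{theorem}

We first show that, at any height, only a bounded number of clusters are concentrated near a given point.
This controls the regions where many optimal clusters lie close together.
Theorem~\ref{sum_result} then takes care of the remaining regions.

\subsubsection{Packing clusters}
\begin{proposition}\label{packing_prop}
There is an integer $\Lambda=2^{(2d)^{O(d)}}$ such that for all $o\in X$ and $t>0$, at most $\Lambda$ clusters $A\in\C(t)$ satisfy $D(A,o)\leq5t$.
If $X$ has negative type, this holds with $\Lambda=2^{O(d^2\log(2d))}$.
\end{proposition}

The proof adapts an idea of Ackermann et al.~\cite{abks}: among many clusters, two have almost the same shape, and merging them barely increases the height.
For us, a shape is a probability measure, and its support may be arbitrarily spread out.
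We fix $\delta:=(3/2)^{1/d}-1$, so that $0.4/d\leq\delta\leq1/2$.

\begin{lemma}\label{shape_lem}
Let $o\in X$ and $s>0$.
Let $\mathcal M$ be a set of probability measures with $D(\mu,\mu)\leq s$ and $D(\mu,o)\leq2s$ for all $\mu\in\mathcal M$, and with $D(\mu,\nu)>(1+\delta)s$ for all distinct $\mu,\nu\in\mathcal M$.
Then $|\mathcal M|\leq\Lambda_0$, where $\Lambda_0=2^{(2d)^{O(d)}}$.
If $X$ has negative type, this holds with $\Lambda_0=2^{O(d^2\log(2d))}$.
\end{lemma}
\begin{proof}
Let $U$ be the ball of radius $16s/\delta$ around $o$.
By (\ref{cover_eq}), there is a set $N$ of at most $(384/\delta^2)^d$ points such that every point of $U$ is within distance $\delta s/6$ of $N$.
For all $\mu\in\mathcal M$ and $y\in X$, we have $|D(\mu,y)-\dist(o,y)|\leq2s$.
We record the values $D(\mu,y)-\dist(o,y)$ for $y\in N$, rounded down to multiples of $\delta s/6$.
There are at most $(25/\delta)^{|N|}$ possible records.

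Assume that $\mu$ and $\nu$ have the same record.
Then $|D(\mu,x)-D(\nu,x)|$ is at most $\delta s/2$ for $x\in U$, and at most $4s$ for all $x$.
By Markov's inequality, $\nu(X\setminus U)\leq\delta/8$.
Averaging over $x$ according to $\nu$ gives
\[D(\mu,\nu)\leq D(\nu,\nu)+\frac{\delta s}2+\frac\delta8\cdot4s\leq(1+\delta)s.\]
Hence $\mu=\nu$, which proves the first bound.

Now let $X$ have negative type, and let $b(\mu):=\sum_x\mu(x)\Phi(x)$.
Expanding the squares gives
\[D(\mu,\nu)=\|b(\mu)-b(\nu)\|^2+\tfrac12D(\mu,\mu)+\tfrac12D(\nu,\nu).\]
Thus, the points $b(\mu)$ for $\mu\in\mathcal M$ have pairwise distances greater than $\sqrt{\delta s}$.
We count them with Maurey's sampling argument~\cite{pisier}.
This time, let $U$ be the ball of radius $R:=144s/\delta$ around $o$.
Let $N$ be a set of at most $(144/\delta)^{2d}$ points such that every $x\in U$ is within distance $\delta s/36$ of some $\pi(x)\in N$.
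For $x\notin U$, set $\pi(x):=o$, and note that then $\sqrt{\dist(x,o)}\leq\dist(x,o)/\sqrt R$.
If $x$ is drawn from $\mu\in\mathcal M$, then
\[\|b(\mu)-\mathbb E\,\Phi(\pi(x))\|\leq\mathbb E\sqrt{\dist(x,\pi(x))}\leq\frac{\sqrt{\delta s}}6+\frac{2s}{\sqrt R}=\frac{\sqrt{\delta s}}3.\]
The variance of $\Phi(\pi(x))$ is at most $\mathbb E\dist(\pi(x),o)\leq3s$.
Hence the mean of $r:=\lceil108/\delta\rceil$ independent copies of $\Phi(\pi(x))$ is within distance $\sqrt{\delta s}/6$ of its expectation with positive probability.
So there are $y_1,\ldots,y_r\in N\cup\{o\}$ with $\|b(\mu)-\frac1r\sum_i\Phi(y_i)\|\leq\sqrt{\delta s}/2$.
No tuple can serve two measures from $\mathcal M$.
We conclude that $|\mathcal M|\leq(|N|+1)^r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{packing_prop}]
For $i\geq0$, let $t_i:=t(1+\delta)^{-i}$ and $R_i:=5t+t_0+\dots+t_{i-1}$.
Then $R_i\leq(6+1/\delta)t\leq4t/\delta$.
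Let $M_i$ be the number of clusters $C\in\C(t_i)$ with $D(C,o)\leq R_i$.
We call such a cluster \emph{old} if it belongs to $\C(t_{i+1})$, and \emph{new} otherwise.

An old cluster $C$ contains a point $z$ with $D(C,z)\leq t_{i+1}$, and $\dist(z,o)\leq R_{i+1}\leq4t/\delta$.
By (\ref{cover_eq}), all these points are covered by at most $(16/\delta)^d(3/2)^{i+1}$ sets of diameter at most $t_{i+1}$.
For each of these sets, we apply Lemma~\ref{shape_lem} with $s=t_{i+1}$ and with one of its points in the role of $o$.
Hence there are at most $\Lambda_0(16/\delta)^d(3/2)^{i+1}$ old clusters.

By Observation~\ref{obs}(a), a new cluster $C$ contains some $A\in\C(t_{i+1})$ with $D(A,o)\leq R_i$.
The cluster $A$ is merged with some $B\subseteq C$ at height at most $t_i$.
Again by Observation~\ref{obs}(a), $B$ contains some $A'\in\C(t_{i+1})$ with $D(A,A')\leq t_i$.
So $C$ contains two of the clusters counted by $M_{i+1}$.
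We obtain
\[M_i\leq\Lambda_0(16/\delta)^d(3/2)^{i+1}+\tfrac12M_{i+1}.\]
Since $M_i\leq n$ for all $i$, iterating this inequality gives $M_0\leq6\Lambda_0(16/\delta)^d$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{doubling_result}}\label{doubling_proof}
If $\opt_k=0$, then $k=n$ and there is nothing to show.
Otherwise, we scale the metric such that $\opt_k=1$.
Let $P_1,\ldots,P_k$ be an optimal clustering and let $\rho:=c\Lambda$.
Consider the graph on $P_1,\ldots,P_k$ in which two sets are adjacent if they contain points at distance at most $\rho$.
We call a connected component \emph{small} if it has fewer than $\Lambda$ vertices, and \emph{large} otherwise.
Let $k_1$ and $k_2$ be the total numbers of vertices in small and in large components.
We show that $|\C(t)|\leq k_1+k_2=k$ for $t:=2\Lambda(\rho+1)+1$.
This gives $h_k\leq t=O(\Lambda^2)$, as required.

Each cluster of $\C(\rho)$ lies within one component.
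Let $Y$ be the set of points of a small component with $\varphi$ vertices.
By Observation~\ref{obs}(d), the merge steps inside $Y$ of height at most $\rho$ extend to a run on input $Y$.
If more than $\varphi$ clusters of $\C(\rho)$ were contained in $Y$, this run would create its $\varphi$-clustering at a height greater than $\rho\geq c\varphi$.
This contradicts Theorem~\ref{sum_result}.
Hence at most $k_1$ clusters of $\C(\rho)$, and thus at most $k_1$ clusters of $\C(t)$, intersect small components.

In the large components, choose a maximal set of vertices with pairwise graph distance greater than $2\Lambda$, and fix one point in each chosen vertex.
The graph balls of radius $\Lambda$ around the chosen vertices are disjoint, and each has at least $\Lambda$ vertices.
So we have fixed at most $k_2/\Lambda$ points.
Let $A\in\C(t)$ intersect no small component, and let $z\in A$ satisfy $D(A,z)\leq t$.
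By maximality, $z$ is within distance $2\Lambda(\rho+1)+1=t$ of a fixed point $o$.
Hence $D(A,o)\leq2t$.
By Proposition~\ref{packing_prop}, there are at most $k_2$ such clusters.\qed

\subsection{Diameter $k$-clustering}\label{diam_sec}
A cluster with a small mean distance may still contain a few remote points.
How remote they can be depends on the variant of the algorithm.

\begin{theorem}\label{diam_result}
For all $k\leq n$, the following bounds hold.
\begin{enumerate}
\item[(a)] In every metric space, average linkage satisfies $\diamcost(\C_k)=O(k\cdot\min(k,\log n))\cdot\opt_k$.
\item[(b)] In constant doubling dimension, average linkage satisfies $\diamcost(\C_k)=O(\min(k,\log n))\cdot\opt_k$.
\item[(c)] In constant doubling dimension, McQuitty linkage satisfies $\diamcost(\C_k)=O(1)\cdot\opt_k$.
\end{enumerate}
\end{theorem}

We follow a point $x\in C\in\C_k$ through the hierarchy.
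Let $\{x\}=C_0\subset C_1\subset\dots\subset C_\ell=C$ be the clusters containing it.
Let $C_i=C_{i-1}\cup B_i$ be created at height $t_i$, and let $w_i$ be the weight given to $B_i$.
Since $D(x,B_i)\leq D(x,C_{i-1})+t_i$, we have $D(x,C_i)\leq D(x,C_{i-1})+w_it_i$.
Therefore,
\begin{equation}\label{drift_eq}
D(x,C)\leq\sum_{i=1}^\ell w_it_i.
\end{equation}
The factor $\min(k,\log n)$ that results from the next lemma also appears in~\cite{lb}.

\begin{lemma}\label{upgma_lem}
For every $k$-clustering $P_1,\ldots,P_k$, average linkage satisfies
\[\diamcost(\C_k)\leq\min\Bigl(2\ln(n)\,h_k,\ (k-1)h_k+\sum_{i=1}^k\diam(P_i)\Bigr).\]
\end{lemma}
\begin{proof}
We have $w_i=1-|C_{i-1}|/|C_i|\leq\ln(|C_i|/|C_{i-1}|)$.
So (\ref{drift_eq}) gives $D(x,C)\leq\ln(n)\,h_k$, and the first bound follows from $\dist(x,y)\leq D(x,C)+D(C,y)$.

Any two clusters merged so far contain points at distance at most $h_k$.
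Hence any $x,y\in C$ are joined by a path with steps of length at most $h_k$.
We shortcut this path so that it visits every $P_i$ at most once and takes at most one step inside it.
This gives the second bound.
\end{proof}

\begin{lemma}\label{wpgma_lem}
McQuitty linkage satisfies $\diamcost(\C_k)\leq\Lambda(2^{\Lambda+1}+1)\,h_k$, with $\Lambda$ as in Proposition~\ref{packing_prop}.
\end{lemma}
\begin{proof}
Let $r:=\Lambda+1$.
We claim that the height grows by a factor of at least $1+2^{-r}$ between the first and the last of any $r$ consecutive steps of the sequence above.
To simplify the notation, we number these steps $1,\ldots,r$ and call the cluster before them $C_0$.
Assume that $t_r<(1+2^{-r})t_1$.

The measure of $C_{r-1}$ is a convex combination of the measures of $C_0,B_1,\ldots,B_{r-1}$, and all coefficients are at least $2^{-r}$.
By Observation~\ref{obs}(a), each of these clusters has distance at least $t_1$ from $B_r$.
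Since $D(C_{r-1},B_r)=t_r$, we get
\[D(B_j,B_r)\leq t_1+2^r(t_r-t_1)<2t_1\qquad\text{for all }j<r.\]
Let $o\in B_r$ satisfy $D(B_r,o)\leq t_r<2t_1$.
Then $D(B_j,o)\leq4t_1$ for all $j\leq r$.
So each of the disjoint clusters $B_1,\ldots,B_r$ contains a cluster $A\in\C(4t_1/5)$ with $D(A,o)\leq4t_1$.
This contradicts Proposition~\ref{packing_prop} and proves the claim.

Summing $\Lambda$ geometric series, we get $\sum_{i=1}^\ell t_i\leq\Lambda(2^r+1)h_k$.
The lemma follows from (\ref{drift_eq}) with $w_i=1/2$ and the triangle inequality.
\end{proof}

Theorem~\ref{diam_result} follows by combining Lemmas~\ref{upgma_lem} and~\ref{wpgma_lem} with Theorems~\ref{sum_result} and~\ref{doubling_result}.

\subsection{Complete linkage in doubling metrics}
The argument of Section~\ref{doubling_sec} uses no linear structure of the space.
Therefore, it also generalizes the guarantees for complete linkage from~\cite{abks,gr}.

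\begin{corollary}
In doubling dimension at most $d$, complete linkage computes a $2^{(2d)^{O(d)}}$-approximation to Problem~\ref{diam_prob} for all $k$.
\end{corollary}
\begin{proof}
Redefine $D(A,B)$ as the largest distance between a point of $A$ and a point of $B$.
The triangle inequality, parts (b) and (d) of Observation~\ref{obs}, and the first sentence of part (c) remain true.
Part (a) was used in Section~\ref{doubling_sec} only to find a subcluster whose distance to a given set is no larger, and now every subcluster has this property.
For Lemma~\ref{shape_lem}, cover the ball of radius $2s$ around $o$ by at most $(8/\delta)^d$ sets of diameter at most $\delta s$.
Two clusters in this ball that have diameter at most $s$ and intersect the same sets satisfy $D(A,B)\leq(1+\delta)s$.
So we can take $\Lambda_0=2^{(8/\delta)^d}$.
Finally, in Section~\ref{doubling_proof} we set $\rho:=\Lambda^2$, and we replace Theorem~\ref{sum_result} by the bound $h_\varphi\leq\varphi^{\log_23}\opt_\varphi$, which holds for complete linkage in every metric space~\cite{dl}.
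\end{proof}

\section{Lower bounds}
We now show that our bounds for average linkage have the right dependence on $k$.
The constructions work for every way of breaking ties.

\begin{theorem}\label{lower_result}
For every $k\geq8$ and each of the following inequalities, there is an input with $\opt_k>0$ on which average linkage satisfies it:
\begin{enumerate}
\item[(a)] $\avgcost(\C_k)\geq\frac{k-1}{16}\cdot\opt_k$;
\item[(b)] $\diamcost(\C_k)\geq\frac{(k-3)^2}{128}\cdot\opt_k$;
\item[(c)] $\diamcost(\C_k)\geq\frac{k-2}{4}\cdot\opt_k$, where the input is a subset of $\R$.
\end{enumerate}
\end{theorem}

\subsection{The mean distance}
\begin{proposition}\label{cycle_prop}
Let $K\geq4$ be even and $M\geq1$.
There is a metric space that can be covered by $K$ sets of diameter at most $4$, and on which average linkage computes an $M$-clustering with $\avg(A)>K/4$ and $D(A,B)>K/4$ for all its clusters $A\neq B$.
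\end{proposition}

Let $K=2L$.
For $z\in\Z_K$, let $|z|\in\{0,\ldots,L\}$ be the distance from $z$ to $0$ on the cycle of length $K$.
We take $M$ complete binary trees of depth $S$, where $S$ will be chosen later.
Leaves have \emph{level} $0$ and roots have level $S$.
Each node $v$ has a \emph{position} $p(v)\in\Z_K$.
The roots have position $0$, and the children of $v$ have positions $p(v)$ and $p(v)+1$.

The input points are the leaves.
For distinct leaves $x,y$, let $\ell(x,y)$ be the level of their lowest common ancestor, or $S+1$ if they lie in different trees.
Let $\chi(x,y):=1$ if on some level below $\ell(x,y)$ the positions of the ancestors of $x$ and $y$ differ by $0$ or $L$, and let $\chi(x,y):=0$ otherwise.
Here, a leaf is its own ancestor on level $0$.
We define
\[\dist(x,y):=|p(x)-p(y)|+2+\chi(x,y)+\frac{\ell(x,y)}{S+1}.\]
The sum of the last three terms lies in $[2,4]$.
Hence $\dist$ is a metric, and the leaves with a given position form a set of diameter at most $4$.

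We will show that average linkage builds exactly the trees.
Without $\chi$, it would prefer to merge clusters with equal positions, and the clusters would never spread.
To analyze the effect of $\chi$, consider the random walk on $\Z_K$ whose steps are $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$.
For a walk of $s$ steps starting at $j$, let $f_s(j)$ be the expected value of $|z|$ at its end point $z$.
Let $g_s(j)$ be the probability that it never visits $0$ or $L$, where the start counts as a visit.

\begin{lemma}\label{walk_lem}
For every $s\geq0$, the function $u_s:=f_s-g_s$ attains its minimum over $\{0,\ldots,L\}$ at $1$.
\end{lemma}
\begin{proof}
For a function $v$ on $\Z_K$, let $(Tv)(z):=\frac14(v(z-1)+2v(z)+v(z+1))$.
Define
\[a_s(z):=f_s(z+1)-f_s(z)\qquad\text{and}\qquad e_s(z):=2a_s(z)-a_s(z-1)-a_s(z+1).\]
Then $a_s=T^sa_0$ and $e_s=T^se_0$.
The function $a_0$ equals $1$ on $I:=\{0,\ldots,L-1\}$ and $-1$ elsewhere.

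Consider the functions $v$ that are non-negative on $I$ and satisfy $v(-1-z)=-v(z)$ for all $z$.
They satisfy $v(-1)=-v(0)$ and $v(L)=-v(L-1)$, so $T$ maps this class to itself.
The class contains $a_0$ and $e_0$.
Hence $a_s\geq0$ and $e_s\geq0$ on $I$.
In particular, $a_s$ is concave on $I$.
Since also $a_s(L-1-z)=a_s(z)$, we get $a_s(1)\geq a_s(0)$.

Let $\sgn(z):=\frac12(a_0(z-1)+a_0(z))$.
This function is $1$ on $\{1,\ldots,L-1\}$, and it is odd about both $0$ and $L$.
So the walks that visit $0$ or $L$ contribute nothing to the expected value of $\sgn$ at the end point.
For $0\leq j\leq L$, this shows
\[g_s(j)=(T^s\sgn)(j)=\tfrac12\bigl(a_s(j-1)+a_s(j)\bigr).\]
Consequently, $u_s(0)-u_s(1)=\frac12(a_s(1)-a_s(0))\geq0$, and for $1\leq j\leq L-1$,
\[u_s(j+1)-u_s(j)=a_s(j)-\tfrac12\bigl(a_s(j+1)-a_s(j-1)\bigr)=\tfrac12e_s(j)+a_s(j-1)\geq0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cycle_prop}]
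We identify a node with the set of leaves below it.
Let $A\neq B$ be nodes on level $s<S$, and let $j:=|p(A)-p(B)|$.
Choose $x\in A$ and $y\in B$ uniformly and independently.
As we descend from level $s$ to level $0$, the difference between the positions of their ancestors performs the random walk.
Hence the probability of $\chi(x,y)=0$ is at most $g_s(j)$, with equality if $A$ and $B$ are siblings.
For siblings, we thus have
\[D(A,B)=3+u_s(1)+\frac{s+1}{S+1}.\]
All other pairs satisfy $D(A,B)\geq3+u_s(j)+\frac{s+2}{S+1}$, which is strictly larger by Lemma~\ref{walk_lem}.

Assume that the current clusters are the nodes on level $s$.
Then the algorithm merges a pair of siblings.
Every distance to the new cluster is an average of distances between non-siblings.
So the algorithm continues to merge siblings until the clusters are the nodes on level $s+1$.
By induction, $\C_M$ consists of the $M$ trees.

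The random walk converges to the uniform distribution on $\Z_K$, under which the mean of $|z|$ is $K/4$.
We choose $S\geq1$ with $f_S(0)>K/4-1$.
Then the mean distance between two trees, and between distinct leaves of one tree, is at least $2+f_S(0)>K/4$.
\end{proof}

\subsection{The diameter}
On clumps of rapidly growing weight, average linkage imitates the chaining behavior of single linkage (cf.~\cite{long}).

\begin{lemma}\label{chain_lem}
For every integer $j\geq1$ and every $h>0$, there is a finite subset of $\R$ of diameter at least $jh/2$ that can be covered by $j+1$ sets of diameter at most $1$, and on which all merge steps of average linkage have height less than $h$.
\end{lemma}
\begin{proof}
Choose $x_0<\dots<x_j$ with gaps $q_i:=x_i-x_{i-1}=h\left(\frac12+\frac{i}{4j}\right)$.
For a large integer $W$, place a clump of $W^i$ points within distance $1/W$ of each $x_i$.
The algorithm first merges every clump into one cluster.
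Assume that it has then merged the clumps $0,\ldots,i-1$ and nothing else.
As $W\to\infty$, the distance from this cluster to clump $i$ tends to $q_i\leq3h/4$, while every other distance tends to a limit greater than $q_i$.
So for large $W$, the clumps are merged from left to right at heights less than $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower_result}]
For (a), we use Proposition~\ref{cycle_prop} with $K=2\lfloor k/2\rfloor$ and $M=k$.
Then $\opt_k\leq4$ and $\avgcost(\C_k)>(k-1)/4$.

For (b), let $K:=2\lfloor k/4\rfloor$.
We take the space from Proposition~\ref{cycle_prop} with $M=k-1$, and the chain from Lemma~\ref{chain_lem} with $j=k-K-1$ and $h=K/4$.
All distances between the two parts are set to the same sufficiently large value.
The union can be covered by $K+j+1=k$ sets of diameter at most $4$, so $\opt_k\leq4$.
Two trees are merged only after all trees are complete, and only at a height greater than $K/4$.
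By then, the chain has become a single cluster.
Hence $\C_k$ consists of the $k-1$ trees and the chain, and
\[\diamcost(\C_k)\geq\frac{jK}8\geq\frac{(k-3)^2}{32}.\]

For (c), we take the chain with $j=\lfloor(k-1)/2\rfloor$ and $h=1$.
Far away from it and from each other, we add $j$ pairs of points at distance $1$ and, if $k$ is even, one single point.
Then $\opt_k\leq1$.
The algorithm first merges the whole chain, which leaves exactly $k$ clusters.
Hence $\diamcost(\C_k)\geq j/2\geq(k-2)/4$.
\end{proof}

\section{Open problems}
The following questions remain.
\begin{itemize}
\item What is the best constant in Theorem~\ref{sum_result}? Our proof gives a value of the order of $10^7$, so it improves on~\cite{dl} only for large $k$.
\item The instances in Theorem~\ref{lower_result}(a) and (b) are general metric spaces. What are the right factors for Euclidean inputs of unbounded dimension?
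\item Is an exponential dependence on $d$ necessary in Theorem~\ref{doubling_result} for the Euclidean metric? Is a doubly exponential dependence necessary for other norms?
\item Can the additional exponential in Lemma~\ref{wpgma_lem} be avoided?
\end{itemize}

\end{document}
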